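\documentclass[a4paper,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\so}{\mathcal S_0}
\newcommand{\e}{\epsilon}
\newcommand{\s}{\sigma}
\newcommand{\ga}{\gamma}
\newcommand{\tg}{\tilde\gamma}
\newcommand{\tv}{\tilde v}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\graph}{graph}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

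\begin{document}

\title[The inverse mean curvature flow in silent spacetimes]{The inverse mean curvature flow in silent spacetimes---convergence and transition from big crunch to big bang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the rescaled inverse mean curvature flow converges smoothly in a class of spacetimes which need not become isotropic at the singularity. The class contains the ARW spaces as well as Kasner-like and Mixmaster singularities. The decisive assumption is that the expansion normalized frame is square integrable in time, and a counter example shows that the exponent two cannot be increased.

For ARW spaces we also determine the exact regularity of the transition from big crunch to big bang, for every initial hypersurface.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Under very weak conditions the inverse mean curvature flow (IMCF)
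\begin{equation}\label{imcf}
\dot x=-H^{-1}\nu
\end{equation}
exists for all time and foliates a future end of a cosmological spacetime, cf.\ Gerhardt \cite{G1} and Kr\"oner \cite{K2}. Its asymptotic behaviour is known in asymptotically Robertson-Walker (ARW) spaces. There, Gerhardt \cite{G2} proved that the rescaled leaves converge and that the rescaled flow has a $C^3$-extension across the singularity. Kr\"oner \cite{K1} treated other curvature functions in the same spaces.

Up to a conformal factor, an ARW metric agrees with a product metric to infinite order at the singularity. The singularities expected in general relativity are, however, strongly anisotropic. Although the IMCF is used as a time gauge in their study \cite{Ga}, we know of no convergence result for them. The purpose of this paper is to prove such a result under an optimal decay condition.

Let $N$, $\dim N=n+1$, be globally hyperbolic with a compact, connected Cauchy hypersurface $\so$. Suppose that the metric of a future end $N_+=[\tau_0,\infty)\times\so$ is written as
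\begin{equation}\label{metric}
d\bar s^2=e^{2\psi}\{-d\tau^2+\s_{ij}(\tau,x)dx^idx^j\}.
\end{equation}
Let $\bar H$ be the mean curvature of the slices $\{\tau=\mathrm{const}\}$ with respect to the past directed normal, and set $\Theta=e^\psi\bar H$. We denote the Levi-Civita connection of $\s(\tau)$ by $\nabla$, while the norms of $C^k(\so)$ refer to a fixed metric.

\begin{definition}\label{D}
$N$ is called \emph{regular}, if there are finitely many smooth vector fields $e_a=e_a(\tau)$ on $\so$ with $\s^{ij}=\sum_ae_a^ie_a^j$ such that, for all $k,l\ge0$,
\begin{gather}
\sup_{N_+}\abs{\nabla^k\partial_\tau^le_a}_\s+\sup_\tau\norm{\partial_\tau^le_a}_{C^k(\so)}<\infty,\label{R1}\\
\int_{\tau_0}^\infty\norm{\partial_\tau^l(\Theta-1)}_{C^k(\so)}\,d\tau<\infty,\qquad\lim_{\tau\to\infty}\sup_{\so}\abs{\nabla\psi}_\s=0.\label{R2}
\end{gather}
It is called \emph{silent}, if in addition
\begin{equation}\label{S}
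\int_{\tau_0}^\infty\norm{\partial_\tau^le_a}^2_{C^k(\so)}\,d\tau<\infty\qquad\forall\,k,l\ge0.
\end{equation}
\end{definition}

\begin{rem}
(i) By \eqref{R2}, $\tau$ is asymptotically the negative logarithm of the volume density, and $\s$ is asymptotically the induced metric of the slices multiplied by $\bar H^2$. The first term in \eqref{R1} says that the geometry is bounded at the scale $\bar H^{-1}$. The $e_a$ need not be linearly independent, so the topology of $\so$ is arbitrary.

(ii) The name is borrowed from \cite{UEWE}, where a singularity is called silent if the expansion normalized frame and some gauge quantities tend to zero. Condition \eqref{S} is weaker than the integrability of $\norm{e_a}$ itself, which is the usual condition for the formation of particle horizons.

(iii) Neither $\s$ nor any multiple of it is required to converge.
\end{rem}

Throughout the paper we assume that, for some $\Lambda\ge0$, the Ricci tensor of $N$ and the initial hypersurface $M_0\subset N_+$, a spacelike graph over $\so$, satisfy
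\begin{equation}\label{energy}
\bar R_{\alpha\beta}\nu^\alpha\nu^\beta\ge-\Lambda\quad\forall\,\langle\nu,\nu\rangle=-1,\qquad H_{|M_0}>\sqrt{n\Lambda}.
\end{equation}
The case $\Lambda=0$ is the timelike convergence condition used in \cite{G2}. No smallness of $M_0$ is assumed. We write the leaves as $M(t)=\graph u(t,\cdot)$ and put
\begin{equation}
w=u-t.
\end{equation}
Rates will be expressed by
\begin{equation}\label{eps}
\e(t)^2=\sum_a\norm{e_a}^2_{C^m(\Omega_t)}+\norm{\Theta-1}_{C^m(\Omega_t)},\qquad\Omega_t=\{\abs{\tau-t}\le c_0\}\cap N_+,
\end{equation}
where $c_0$ is a bound for $\abs w$, and $m$ is large depending on the number of derivatives under consideration. In a silent spacetime $\e\to0$ and $\int^\infty\e^2<\infty$, by the Sobolev inequality in $\tau$.

\begin{thm}\label{T:main}
Let $N$ be silent and let \eqref{energy} hold.

\textup{(i)} The function $w$ converges in $C^\infty(\so)$ to a smooth function $w_\infty$, and
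\begin{equation}
\norm{w(t)-w_\infty}_{C^k(\so)}\le c_k\int_t^\infty\e^2 .
\end{equation}
The projections of the embeddings $x(t,\cdot)$ to $\so$ converge smoothly to a diffeomorphism.

\textup{(ii)} The induced metric $g$ of $M(t)$ satisfies, at $x\in\so$,
\begin{equation}
(1-\delta(t))\,g\le(e^{2\psi}\s)(t+w_\infty(x),x)\le(1+\delta(t))\,g,
\end{equation}
where $\delta(t)=c(\e^2+\int_t^\infty\e^2)$ and $t$ is large. The density $e^t\sqrt{\det g}$ converges in $C^\infty(\so)$ to a positive limit.

\textup{(iii)} If $\bar h^j_i$ is the second fundamental form of the slice through the same point, then
\begin{equation}\label{shape}
\abs{H^{-1}h^j_i-\bar H^{-1}\bar h^j_i}\le c\,\e\,\big(\e+\max_a\abs{\nabla e_a}_\s\big).
\end{equation}
\end{thm}

Section~\ref{S:Einstein} shows that the theorem applies to Kasner-like solutions of the Einstein-scalar field equations and to all Bianchi IX vacuum solutions outside the Taub family. In the isotropic case it gives

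\begin{cor}\label{C:iso}
Let a future end $[-T,0)\times\so$ of $N$ carry the metric
\begin{equation}\label{iso}
e^{2(f(x^0)+\hat\psi)}\{-(dx^0)^2+\hat\s_{ij}dx^idx^j\},
\end{equation}
where the function $\hat\psi$ and the Riemannian metric $\hat\s$ are smooth up to $x^0=0$, and
\begin{equation}\label{f}
f'<0,\qquad\lim_{x^0\to0}f=-\infty,\qquad\abs{f^{(k)}}\le c_k\abs{f'}^k\quad\forall\,k\ge1.
\end{equation}
Assume \eqref{energy} and write $M(t)=\{x^0=\hat u\}$. Then $nf(\hat u)+t$ converges in $C^\infty(\so)$, the metrics $e^{\frac2nt}g_{ij}$ converge in $C^\infty(\so)$ to a metric conformal to $\hat\s(0)$, and
\begin{equation}
H^{-1}\abs{h^j_i-\tfrac1nH\delta^j_i}\le c\abs{f'(\hat u)}^{-1}.
\end{equation}
\end{cor}

An ARW space satisfies three further conditions: $\hat\psi$ and $\hat\s-\hat\s(0)$ vanish to infinite order at $x^0=0$; for some $\tg=n\ga>0$
\begin{equation}\label{mass}
\lim_{x^0\to0}\abs{f'}^2e^{2\tg f}=m_0>0;
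\end{equation}
and $Q=f''+\tg\abs{f'}^2$ converges and obeys $\abs{Q^{(k)}}\le c_k\abs{f'}^k$. Thus none of the three is needed for convergence. Remark~\ref{R:ARW} recovers all of \cite[Theorem 0.3]{G2}, including the rates.

One might hope that every regular spacetime with nonnegative Ricci curvature in timelike directions has the convergence property. This is false, and the exponent in \eqref{S} is optimal.

\begin{thm}\label{T:counter}
There is a regular spacetime with $\so=SO(3)$ and $\Theta\equiv1$, satisfying the timelike convergence condition and
\begin{equation}
\norm{\partial_\tau^le_a}_{C^k(\so)}\le c_{k,l}\,\tau^{-1/2},
\end{equation}
which contains an IMCF such that $w$ does not converge in $L^1(\so)$. Hence the exponent $2$ in \eqref{S} cannot be replaced by any larger number.
\end{thm}

We do not claim that the conditions \eqref{R1} and \eqref{R2} are necessary, and singularities without smooth spatial asymptotics, such as spikes, are not covered.

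Our last result concerns the transition flow of \cite[Theorem 8.1]{G2}. For flows of coordinate slices in Robertson-Walker spaces, \cite{G3} gives a sufficient condition for smoothness and an example in which $C^3$ is optimal. Theorem~\ref{T:trans} settles the question for all ARW spaces and all initial hypersurfaces: the transition flow is of class $C^k$ if and only if the odd extension of $e^{\tg f}$ is.

The proof of Theorem~\ref{T:main} has two parts. Sections~\ref{S:C0}--\ref{S:C2} bound the flow at the scale $\bar H^{-1}$ by adapting known maximum principle arguments \cite{Ba,G1,Ts}. The main step is Section~\ref{S:high}, which bounds all derivatives with respect to a fixed metric on $\so$. In that metric the equation degenerates, at different rates in different directions. For analogous results on linear wave equations near silent singularities see \cite{R2}.

\section{Notations and definitions}

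Our sign conventions are those of \cite[Section 1]{G2}: $\nu$ is past directed and $x_{ij}=h_{ij}\nu$, so that $H=\dv\nu$. The symbols $g_{ij}$, $h_{ij}$, $\Delta$, $D$ and $\norm\cdot$ refer to hypersurfaces in the metric \eqref{metric}, and $\norm A^2=h_{ij}h^{ij}$. A dot over an object defined on $N_+$ means $\partial_\tau$. Repeated frame indices are summed, and $\abs{e\zeta}^2=\sum_a(e_a\zeta)^2=\abs{\nabla\zeta}^2_\s$. Every tangent vector of $\so$ satisfies
\begin{equation}\label{parseval}
\xi=\s(\xi,e_a)e_a.
\end{equation}

Up to and including Lemma~\ref{L:schauder} we only assume that $N$ is regular, so that $\e$ is bounded.

Let $\mu=e^{n\psi}\sqrt{\det\s}$ be the volume density of the slices. Then $\Theta=-\partial_\tau\log\mu$, and by \eqref{R2} the density $e^\tau\mu$ is bounded together with all derivatives and converges smoothly to a positive limit. Hence
\begin{equation}\label{B}
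d_a=\mu^{-1}\partial_i(\mu e_a^i)=O(\e),\qquad B=d_ae_a=O(\e^2)
\end{equation}
in every $C^k(\Omega_t)$.

\begin{lem}\label{L:coord}
There is $r_0>0$ such that for all $(t_1,x_1)\in N_+$ the exponential map of $\s(t_1)$ at $x_1$ is a local diffeomorphism on the ball $B_{r_0}$. In the resulting \emph{normalized coordinates} all derivatives of $\s_{ij}$, $\s^{ij}$, $e_a^i$ and $\psi-\psi(t_1,x_1)$ are uniformly bounded, as long as $\abs{\tau-t_1}$ is bounded. For functions on $\Omega_{t_1}$, the $C^k$-norm in these coordinates is bounded by $c_k\norm\cdot_{C^k(\Omega_{t_1})}$. Moreover, $\sup_{\so}\abs{\nabla^2\psi}_\s\to0$.
\end{lem}

\begin{proof}
By \eqref{parseval} the curvature tensor of $\s$ is determined by $R(\cdot,\cdot)e_a$, that is, by $\nabla^2e_a$. So \eqref{R1} bounds the curvature, the tensors $\partial_\tau^l\s$, and all their covariant derivatives. The assertions on $r_0$, $\s$ and $e_a$ are standard consequences, cf.\ \cite{Ha}.

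The components of $\nabla^k\zeta$ are combinations, with bounded coefficients, of the functions $e_{a_1}\cdots e_{a_j}\zeta$, $j\le k$. This gives the comparison of norms. The bounds for $\psi$ follow from
\begin{equation}\label{psi}
n\dot\psi=-\Theta-\tfrac12\s^{ij}\dot\s_{ij},\qquad n\,e_a\psi=d_a-\dv_\s e_a.
\end{equation}
Finally, $\nabla^2\psi\to0$ by interpolation between $\nabla\psi$ and $\nabla^3\psi$.
\end{proof}

Thus the metric $e^{-2\psi(t_1,x_1)}d\bar s^2$ is uniformly smooth in normalized coordinates. Let $\eta=-e^\psi d\tau$. In an orthonormal frame adapted to the slices, the components of $\eta_{\alpha\beta}$ are therefore $O(e^{-\psi})$, and those of $\eta_{\alpha\beta\gamma}$ and of the curvature tensor are $O(e^{-2\psi})$.

\section{The evolution problem}

Since $\Theta\to1$, the strong volume decay condition of \cite{G1} is satisfied. By \cite[Theorem 1.1 and Lemma 2.2]{K2}, this condition and \eqref{energy} imply that \eqref{imcf} has a smooth solution for all time, and that $H\ge\inf_{M_0}H$. We denote the initial time by $t_0$. It suffices to prove the estimates below for large $t$.

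For a graph we set
\begin{equation}
p_a=e_au,\qquad q_a=\dot e_au,\qquad r_{ab}=e_ae_bu,\qquad\beta=Bu.
\end{equation}
Here and in the sequel, \emph{an operator depending on $\tau$ is applied with $\tau$ frozen, and the result is evaluated at $\tau=u$}. Note that $\abs q\le c\abs p$ by \eqref{R1}. Furthermore, let
\begin{equation}
v^2=1-\abs p^2,\qquad\tv=v^{-1},\qquad F=e^\psi H,\qquad E=vF.
\end{equation}

\begin{lem}
The function $u$ satisfies
\begin{equation}\label{scalar}
\frac{\partial u}{\partial t}=\frac{v^2}E,\qquad E=\Theta-\beta-(\delta_{ab}+\tv^2p_ap_b)r_{ab}-\tv^2p_aq_a,
\end{equation}
and the spatial part of the flow is $\dot x^i=E^{-1}p_ae_a^i$.
\end{lem}

\begin{proof}
The normal is $\nu=-\tv e^{-\psi}(\partial_\tau+p_ae_a)$. Regarding $p_a$ and $\tv$ as functions of $(\tau,x)$ extends it to a unit vector field near the graph, and hence
\[
F=-\mu^{-1}\{\partial_\tau(\mu\tv)+\partial_i(\mu\tv p_ae_a^i)\}.
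\]
Expanding the right-hand side gives the formula for $E$. Moreover, $\dot x=E^{-1}(\partial_\tau+p_ae_a)$, so that $u_t=E^{-1}(1-\abs p^2)$.
\end{proof}

We shall frequently use the equivalent form
\begin{equation}\label{wt}
w_t=E^{-1}\{1-\Theta+\beta+(\delta_{ab}+\tv^2p_ap_b)r_{ab}+\tv^2p_aq_a-\abs p^2\}.
\end{equation}

Let $\cL=\frac d{dt}-H^{-2}\Delta$, where $\frac d{dt}$ is the total derivative. We use the normalized quantities $\cA=e^\psi\norm A$, $\kappa=e^\psi\max_i\abs{\kappa_i}$, where the $\kappa_i$ are the principal curvatures, and $\abs{D\zeta}=e^\psi\norm{D\zeta}$. In particular, $\abs{Du}^2=\tv^2-1$.

\begin{lem}
There holds
\begin{align}
F^2\cL\log H&=\cA^2+e^{2\psi}\bar R_{\alpha\beta}\nu^\alpha\nu^\beta-\abs{D\log H}^2,\label{evH}\\
F^2\cL\log\tv&\le-\cA^2+c\cA\tv+c\tv^2+\abs{D\log\tv}^2,\label{evv}\\
F^2\cL w&=2\tv F-F^2-\Theta+O(\tv\abs{Du}),\label{evw}\\
\abs{D\tv}&\le\kappa\abs{Du}+c\tv^2.\label{Dv}
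\end{align}
\end{lem}

\begin{proof}
Equation \eqref{evH} is \cite[Lemma 2.2]{G1}. By \cite[Lemma 4.1]{G1}, $\tv=\eta_\alpha\nu^\alpha$ satisfies
\begin{align*}
H^2\cL\tv={}&-\norm A^2\tv-2H\eta_{\alpha\beta}\nu^\alpha\nu^\beta-2h^{ij}x_i^\alpha x_j^\beta\eta_{\alpha\beta}\\
&-g^{ij}\eta_{\alpha\beta\gamma}x_i^\beta x_j^\gamma\nu^\alpha-\bar R_{\alpha\beta}\nu^\alpha x_k^\beta\eta_\gamma x_l^\gamma g^{kl}.
\end{align*}
The components of $\nu$ and of unit tangent vectors are $O(\tv)$, and $F\le\sqrt n\cA$. This gives \eqref{evv}. For a function $\zeta$ on $N$ the Gau\ss\ formula yields
\begin{equation}\label{amb}
\cL\zeta=-2H^{-1}\zeta_\alpha\nu^\alpha-H^{-2}(\bar g^{\alpha\beta}+\nu^\alpha\nu^\beta)\zeta_{\alpha\beta}.
\end{equation}
Take $\zeta=\tau$. If $\nu$ is replaced by the normal of the slice, the contraction in the last term equals $e^{-2\psi}\Theta$, and the replacement costs $O(e^{-2\psi}\tv\abs{Du})$. This proves \eqref{evw}. Finally, \eqref{Dv} follows from $\tv_i=\eta_{\alpha\beta}\nu^\alpha x_i^\beta-e^\psi h_i^ku_k$.
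\end{proof}

\section{Lower order estimates}\label{S:C0}

\begin{lem}
The function $w$ is uniformly bounded.
\end{lem}

\begin{proof}
The function $\vartheta(\tau)=\sup_{\so}\abs{\Theta-1}$ is integrable. At a spatial maximum of $u$ we have $p=q=0$, $\beta=0$ and $r_{aa}\le0$, hence $E\ge\Theta$. At a minimum we have $0<E\le\Theta$. The Lipschitz functions $u_+=\sup_{\so}u$ and $u_-=\inf_{\so}u$ are increasing and therefore satisfy, for a.e.\ $t$,
\[
(1-\vartheta(u_+))\,u_+'\le1\le(1+\vartheta(u_-))\,u_-'.
\]
Integration gives $\abs w\le\sup\abs{w(t_0)}+\int\vartheta$.
\end{proof}

\section{$C^1$-estimates}

\begin{lem}
The function $\tv$ is uniformly bounded.
\end{lem}

\begin{proof}
We use Bartnik's inequality \cite{Ba}
\begin{equation}\label{bartnik}
\cA^2\ge(1+\tfrac1n)\kappa^2-F^2,
\end{equation}
which follows from the Cauchy-Schwarz inequality for the remaining $n-1$ principal curvatures.

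Let $W=\log\tv+\lambda w$. Suppose that its maximum over $[t_0,t_1]\times\so$ is attained after the initial time, at a point where $\tv\ge2$. There $D\log\tv=-\lambda Du$ and $\abs{Du}\ge\frac12\tv$, so that \eqref{Dv} gives $\kappa\ge(\lambda-c)\tv$. From \eqref{evv} and \eqref{evw} we obtain
\[
0\le-\cA^2+c\cA\tv+c\tv^2+\lambda^2\tv^2+\lambda(c\tv^2-\tfrac12F^2).
\]
We absorb $c\cA\tv$ into a small multiple of $\cA^2$ and apply \eqref{bartnik}. For large $\lambda$ this yields
\[
0\le\{-(1+\tfrac1{2n})(\lambda-c)^2+\lambda^2+c\lambda\}\tv^2+(1-\tfrac\lambda2)F^2<0,
\]
a contradiction. Since $w$ is bounded, the lemma follows.
\end{proof}

\section{$C^2$-estimates}\label{S:C2}

\begin{lem}
$F$ is uniformly bounded from above.
\end{lem}

\begin{proof}
Let $W=\log H+\psi+2\log\tv=\log(F\tv^2)$. By \eqref{amb}, $\abs{F^2\cL\psi}\le c(1+F)$. At a maximum of $W$ after the initial time, $D\log H=-2D\log\tv-D\psi$, hence $\abs{D\log H}^2\ge2\abs{D\log\tv}^2-c$. Now \eqref{evH} and \eqref{evv} give $0\le-\cA^2+c\cA+c$. This bounds $\cA$, and hence $F$, at that point.
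\end{proof}

\begin{lem}\label{L:lower}
$F$ is bounded from below by a positive constant.
\end{lem}

\begin{proof}
Since $\norm A^2\ge\frac1nH^2\ge\Lambda$, equation \eqref{evH} implies
\begin{equation}\label{low1}
F^2\cL(-\log H)\le\abs{D\log H}^2.
\end{equation}
Following an idea of Tso \cite{Ts}, we divide the speed by a positive supersolution. Let
\[
\zeta=1+\sup e^{\lambda w}-e^{\lambda w},
\]
where the supremum is taken over the whole evolution. For large $t$ we have $\Theta\ge\frac34$, and the error term in \eqref{evw} is at most $\frac14+c\abs{Du}^2$. Thus, if $\lambda$ is fixed large enough,
\begin{equation}\label{low2}
-F^2\cL\zeta=\lambda e^{\lambda w}(F^2\cL w-\lambda\abs{Du}^2)\le\lambda e^{\lambda w}(cF-\tfrac12).
\end{equation}

Let $\psi^*(t,x)=\psi(t,x)$ be the value of $\psi$ on the slice $\tau=t$, regarded for each $t$ as a function on $N_+$ independent of $\tau$. Lemma~\ref{L:coord}, \eqref{R2} and \eqref{amb} give, as $t\to\infty$,
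\begin{equation}\label{low3}
\abs{D\psi^*}=o(1),\qquad\abs{F^2\cL\psi^*}\le cF^2+o(1).
\end{equation}
Since $\abs{\psi-\psi^*}\le c$ on $M(t)$, the function $W=-\log H-\psi^*-\log\zeta$ differs from $-\log F$ by a bounded amount. At a maximum of $W$ we have $\abs{D\log H}^2=\abs{D\log\zeta}^2+o(1)$. So the gradient terms cancel up to $o(1)$, and \eqref{low1}--\eqref{low3} yield
\[
0\le\lambda e^{\lambda w}\zeta^{-1}(cF-\tfrac12)+cF^2+o(1).
\]
If the maximum is attained at a large time, then $F\ge c^{-1}$ there.
\end{proof}

\begin{lem}\label{L:reg}
In normalized coordinates, all space and time derivatives of $w$ are uniformly bounded for $t\ge t_0+1$.
\end{lem}

\begin{proof}
We work in normalized coordinates and shrink the domain in each step. For fixed $t$, the formula for $E$ in \eqref{scalar} is a uniformly elliptic quasilinear equation for $u$ with bounded right-hand side, and $Du$ is bounded. By \cite[Theorems 13.6 and 9.11]{GT}, $w(t,\cdot)$ is bounded in $C^{1,\alpha}$ and in $W^{2,l}$ for every $l<\infty$.

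Multiply the ambient metric by the constant $e^{-2\psi(t_1,x_1)}$. This does not change the flow and makes $H$ comparable to $1$. Equation \eqref{evH} is equivalent to
\[
\tfrac d{dt}H=\dv(H^{-2}DH)+H^{-1}(\norm A^2+\bar R_{\alpha\beta}\nu^\alpha\nu^\beta).
\]
In the coordinates $(t,x)$ this is a uniformly parabolic equation in divergence form, whose drift and right-hand side are bounded in every $L^l$. By \cite[Chapter III, Theorem 10.1]{LSU}, $H$ is uniformly H\"older continuous in $(t,x)$.

The elliptic Schauder estimates now bound $w(t,\cdot)$ in $C^{2,\alpha}$. Since $w_t$ is bounded, interpolation shows that the first and second spatial derivatives are H\"older continuous in $t$ as well, and by \eqref{scalar} so is $w_t$. As \eqref{scalar} is uniformly parabolic, the parabolic Schauder estimates give the rest.
\end{proof}

\begin{rem}\label{R:unif}
If $\psi=\psi(\tau)$ and $\Theta\equiv1$, the restriction to large $t$ in Lemma~\ref{L:lower} is not needed. All constants obtained so far then depend on $M_0$ only through bounds for $\abs w$, $\tv$, $F$ and $F^{-1}$ at the initial time, and they do not depend on $t_0$.
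\end{rem}

\section{Higher order estimates}\label{S:high}

We now estimate the derivatives of $w$ with respect to a fixed metric. Write \eqref{scalar} as
\[
u_t=G(\Theta,\beta,p,q,r).
\]
By the preceding sections the arguments stay in a compact subset of the domain where $G$ is smooth. Denote the derivatives of $G$ by subscripts, and abbreviate $G_{r_{ab}}$ by $G_{ab}$. The explicit form of $G$ shows that
\begin{equation}\label{G}
G_{ab}=v^2E^{-2}(\delta_{ab}+\tv^2p_ap_b),\qquad G_\beta=v^2E^{-2},\qquad\abs{G_p}+\abs{G_q}\le c\abs p.
\end{equation}
Define
\begin{gather*}
L\zeta=\zeta_t-G_{ab}e_ae_b\zeta-G_{p_a}e_a\zeta-G_{q_a}\dot e_a\zeta-G_\beta B\zeta,\\
\Gamma(\zeta_1,\zeta_2)=G_{ab}\,e_a\zeta_1\,e_b\zeta_2.
\end{gather*}
Then $L(\zeta_1\zeta_2)=\zeta_1L\zeta_2+\zeta_2L\zeta_1-2\Gamma(\zeta_1,\zeta_2)$, and $\Gamma(\zeta,\zeta)$ is comparable to $\abs{e\zeta}^2$. In normalized coordinates $L$ is uniformly parabolic with uniformly smooth coefficients.

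Fix finitely many vector fields $X_I$ on $\so$ which span every tangent space. Any vector field is a combination of the $X_I$ with coefficients controlled by its $C^k$-norms. Hence, if $Y$ is one of the fields $e_a$, $\dot e_a$, $[X_I,e_a]$, then
\begin{equation}\label{comm}
\abs{Ye_b\zeta}+\abs{e_bY\zeta}\le c\e\sum_I\abs{eX_I\zeta}+c\e^2\sum_I\abs{X_I\zeta}.
\end{equation}

Set $U=u_t$, so that $c^{-1}\le U\le c$, and $z=(z_I)=(X_Iu)$. Differentiating the equation we find
\begin{equation}\label{lin}
LU=VU,\qquad Lz_I=Vz_I+R_I,
\end{equation}
where
\begin{align*}
V&=G_{ab}(\dot e_ae_b+e_a\dot e_b)u+G_{p_a}\dot e_au+G_{q_a}\ddot e_au+G_\beta\dot Bu+G_\Theta\dot\Theta,\\
R_I&=G_{ab}[X_I,e_ae_b]u+G_{p_a}[X_I,e_a]u+G_{q_a}[X_I,\dot e_a]u+G_\beta[X_I,B]u+G_\Theta X_I\Theta.
\end{align*}
In view of \eqref{B}, \eqref{G} and \eqref{comm},
\begin{equation}\label{RV}
\abs R+\abs V\le c\e\abs{ez}+c(\e\abs p+\e^2)\abs z+c\e^2.
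\end{equation}

\begin{lem}\label{L:schauder}
Suppose that $z$ is bounded. Then, for $t\ge t_0+2$, all derivatives of $z$ in normalized coordinates are bounded, and
\[
\abs p+\abs q+\abs r\le c\e,\qquad\abs{X_I(\Theta,\beta,p,q,r)}\le c.
\]
\end{lem}

\begin{proof}
Expand the commutators in $R_I$ in terms of the $X_J$, as in \eqref{comm}. Then \eqref{lin} becomes a linear system for $z$ with diagonal principal part. By Lemmata~\ref{L:coord} and \ref{L:reg} its coefficients and its inhomogeneous term are uniformly smooth in normalized coordinates. The interior Schauder estimates give the first assertion. The others follow from it, \eqref{comm} and the chain rule.
\end{proof}

From now on $N$ is silent. The error terms in \eqref{RV} are of order $\e$, which need not be integrable. The next lemma reduces them to the order $\e^2$.

\begin{lem}\label{L:max}
Let $L^*$ differ from $L$ by a first order term. Suppose that $Z\ge1$, $\cE\ge0$ and a bounded function $\Phi$ satisfy
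\[
L^*Z\le c(\e\sqrt\cE+\e^2)Z,\qquad L^*\Phi\le-\cE+c\e^2,\qquad\abs{e\Phi}^2\le c\cE.
\]
Then $Z$ is bounded.
\end{lem}

\begin{proof}
Let $W=\log Z+\delta\Phi$. At a spatial maximum $e_a\log Z=-\delta e_a\Phi$, and hence
\[
W_t\le L^*W\le c\e\sqrt\cE+c\e^2+c\delta^2\cE-\delta\cE\le c_\delta\e^2,
\]
if $\delta>0$ is small. Now integrate the resulting inequality for $\sup_{\so}W$.
\end{proof}

\begin{lem}\label{L:aux}
Let $P_j=\abs{\nabla^ju}^2$, computed with the metric $\s(t)$, let $\cE=P_1+P_2+P_3$, and let
\[
L'\zeta=L\zeta-2\Gamma(\zeta,\log U).
\]
Then $\abs p+\abs{eU}\le c(\sqrt\cE+\e^2)$, and there is a bounded function $\Phi$ with $L'\Phi\le-\cE+c\e^2$ and $\abs{e\Phi}^2\le c\cE$.
\end{lem}

\begin{proof}
The first estimate follows from \eqref{wt} and Lemma~\ref{L:reg}. By \eqref{G} and \eqref{scalar},
\[
G_{ab}r_{ab}+G_\beta\beta=v^2E^{-2}(\Theta-E-\tv^2p_aq_a)=U^2-U+O(\abs p^2+\e^2),
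\]
and therefore $Lw=-(U-1)^2+O(\abs p^2+\e^2)$. For large $\lambda$ we conclude
\begin{equation}\label{aux1}
Le^{\lambda w}=\lambda e^{\lambda w}(Lw-\lambda\Gamma(w,w))\le-c^{-1}P_1+c\e^2.
\end{equation}

In normalized coordinates the equation reads $u_t=\mathcal G(u,x,\partial u,\partial^2u)$. By \eqref{wt}, the derivatives of $\mathcal G$ with respect to its first two arguments are $O(\abs{\partial u}+\abs{\partial^2u}+\e^2)$. Since all derivatives of $u$ are bounded, differentiating once and twice gives
\[
\abs{L\partial^ju}\le c(\abs{\partial u}+\dots+\abs{\partial^{j+1}u}+\e^2),\qquad j=1,2.
\]
The product rule and Young's inequality then yield
\begin{equation}\label{aux2}
LP_j\le-c^{-1}P_{j+1}+c(P_1+\dots+P_j+\e^2),\qquad j=1,2.
\end{equation}
By \eqref{aux1} and \eqref{aux2}, a suitable positive combination $\Phi_0$ of $e^{\lambda w}$, $P_1$ and $P_2$ satisfies $L\Phi_0\le-\cE+c\e^2$. It is bounded, and $\abs{e\Phi_0}^2\le c\cE$. Finally,
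\begin{align*}
L'e^{\lambda_1\Phi_0}&=\lambda_1e^{\lambda_1\Phi_0}\{L\Phi_0-2\Gamma(\Phi_0,\log U)-\lambda_1\Gamma(\Phi_0,\Phi_0)\}\\
&\le\lambda_1e^{\lambda_1\Phi_0}\{-\cE+c\e^2+\lambda_1^{-1}\Gamma(\log U,\log U)\}.
\end{align*}
For large $\lambda_1$ the last bracket is at most $-\frac12\cE+c\e^2$. So we may take for $\Phi$ a multiple of $e^{\lambda_1\Phi_0}$.
\end{proof}

\begin{thm}\label{T:lip}
The function $z$ is uniformly bounded.
\end{thm}

\begin{proof}
The term $Vz$ in \eqref{lin} is eliminated by passing to $\bar z=z/U$, for which
\begin{equation}\label{zbar}
L'\bar z_I=U^{-1}R_I.
\end{equation}
Since $\abs{ez}\le c\abs{e\bar z}+c\abs{\bar z}\abs{eU}$, we infer from \eqref{RV} and Lemma~\ref{L:aux} that $Z=1+\abs{\bar z}^2$ satisfies
\[
L'Z\le-c^{-1}\abs{e\bar z}^2+c\e\abs{\bar z}\abs{e\bar z}+c(\e\sqrt\cE+\e^2)Z\le c(\e\sqrt\cE+\e^2)Z.
\]
Now apply Lemma~\ref{L:max}.
\end{proof}

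\begin{thm}\label{T:high}
The function $w$ is uniformly bounded in $C^k(\so)$ for every $k$.
\end{thm}

\begin{proof}
Let $X^\alpha$ denote products of $\abs\alpha$ of the fields $X_I$. With sums extending over $1\le\abs\alpha\le k$, set
\[
\cN_k=1+\sum\abs{X^\alpha u},\qquad\cM_k=\sum\abs{eX^\alpha u},\qquad Z_k=1+\sum\abs{X^\alpha u}^2.
\]
Then $\cM_k\le c\e\cN_{k+1}$. We prove by induction that
\begin{equation}\label{ind}
\cN_k\le c,\qquad\abs{LX^\alpha u}\le c(\e\cM_k+\e^2)\quad\text{for }1\le\abs\alpha\le k.
\end{equation}
For $k=1$ this follows from Theorem~\ref{T:lip}, \eqref{lin} and \eqref{RV}. Let $k\ge2$ and assume \eqref{ind} for $k-1$.

\emph{Derivatives of the arguments of $G$.} Let $\mathcal Y$ be one of the operators $e_a$, $\dot e_a$, $B$, $e_ae_b$, and let $1\le\abs\alpha=j\le k$. By the chain rule, $X^\alpha(\mathcal Yu)$ is the sum of $\mathcal YX^\alpha u$ and of terms
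\begin{equation}\label{chain}
(\mathcal Y'X^{\alpha_0}u)\,X^{\alpha_1}u\cdots X^{\alpha_l}u,\qquad\abs{\alpha_0}<j.
\end{equation}
Here $\mathcal Y'$ arises from $\mathcal Y$ by $l$ differentiations in $\tau$ and $i$ commutators with fields $X_I$, the $\alpha_1,\dots,\alpha_l$ are nonempty, and $i+\abs{\alpha_0}+\dots+\abs{\alpha_l}=j$. Since $\cN_{k-1}\le c$, we obtain
\begin{equation}\label{first}
\begin{aligned}
X^\alpha p_a&=e_aX^\alpha u+O(\e\cN_j),&X^\alpha q_a&=\dot e_aX^\alpha u+O(\e\cN_j),\\
X^\alpha\beta&=BX^\alpha u+O(\e^2\cN_j),&X^\alpha\Theta&=O(\e^2\cN_j).
\end{aligned}
\end{equation}
For $\mathcal Y=e_ae_b$ we apply \eqref{comm} to the terms \eqref{chain} with $\abs{\alpha_0}=j-1$ and to the term $(\dot{\mathcal Y}u)X^\alpha u$. In the remaining terms we use that $\mathcal Y'$ is of second order with coefficients $O(\e^2)$. This gives
\begin{equation}\label{second}
X^\alpha r_{ab}=e_ae_bX^\alpha u+O\big(\e\cM_j+(\e\cM_1+\e^2)\cN_j\big).
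\end{equation}
Applying \eqref{comm} once more, we see that
\begin{equation}\label{third}
\abs{X^\alpha r}\le c\e\cM_{j+1}+c\e^2\cN_{j+1}\qquad\text{if }j\le k-1.
\end{equation}

\emph{The equation for $X^\alpha u$.} We claim that, for $\abs\alpha=k$,
\begin{equation}\label{claim}
\abs{LX^\alpha u}\le c\e\cM_k+c(\e\cM_{k-1}+\e^2)\cN_k.
\end{equation}
Apply $X^\alpha$ to $u_t=G$, and consider first the terms in which $G$ is differentiated once. The leading parts in \eqref{first} and \eqref{second} make up $L$. The remainders satisfy \eqref{claim}, because $\abs{G_p}+\abs{G_q}\le c\e$.

Every other term is a bounded multiple of a product of at least two derivatives of the arguments of $G$, whose orders are positive and add up to $k$. Factors of order one are bounded by Lemma~\ref{L:schauder}. There are two cases.

If one factor is a derivative of $r$ of order $k-1$, then there is only one further factor, and it has order one. In this case \eqref{third} gives the required bound.

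Otherwise, \eqref{first} and \eqref{third} bound each factor by $c(\cM_{k-1}+\e)$. We use this for the two factors of highest order. Any further factor has order $j\le k/3$. It is bounded, since either $j=1$, or else $j+2\le k-1$ and the factor is at most $c\cN_{j+2}$. So the product is at most
\[
c(\cM_{k-1}+\e)^2\le c(\e\cM_{k-1}\cN_k+\e^2).
\]
This proves \eqref{claim}. For $\abs\alpha<k$ the same bound holds by the induction hypothesis.

\emph{Conclusion.} From \eqref{claim} and the induction hypothesis we deduce
\begin{gather*}
LZ_k\le-c^{-1}\cM_k^2+c\e\cM_k\cN_k+c(\e\cM_{k-1}+\e^2)\cN_k^2\le c(\e\cM_{k-1}+\e^2)Z_k,\\
LZ_{k-1}\le-c^{-1}\cM_{k-1}^2+c\e^2,\qquad\abs{eZ_{k-1}}\le c\cM_{k-1}.
\end{gather*}
Lemma~\ref{L:max}, with $\cE=\cM_{k-1}^2$ and $\Phi$ a multiple of $Z_{k-1}$, bounds $Z_k$. Then \eqref{claim} turns into \eqref{ind}.
\end{proof}

\section{Convergence of the rescaled flow}\label{S:conv}

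\begin{proof}[Proof of Theorem~\ref{T:main}]
(i) By Theorem~\ref{T:high}, in every $C^k(\so)$ the functions $p,q$ are $O(\e)$, and $r$, $\beta$, $\Theta-1$ are $O(\e^2)$. Hence \eqref{wt} gives $\norm{w_t}_{C^k}\le c\e^2$, which we integrate. The vector field $E^{-1}p_ae_a$ satisfies the same bound, so its flow and the inverse of its flow converge smoothly.

(ii) We have $g_{ij}=e^{2\psi}(\s_{ij}-u_iu_j)$, evaluated at $\tau=u$. The first claim follows from (i), because $\abs p^2\le c\e^2$ and $\partial_\tau(e^{2\psi}\s)$ is bounded relative to $e^{2\psi}\s$. The second follows from $e^t\sqrt{\det g}=ve^{-w}(e^\tau\mu)_{|\tau=u}$.

(iii) The Gau\ss\ formula for a graph yields
\[
e^\psi(h_i^j-\bar h_i^j)=-\nabla_i\nabla^ju-\s(\nabla\psi,\nabla u)\delta_i^j+O(\abs p^2).
\]
Now $\nabla^2u(e_a,e_b)=r_{ab}-(\nabla_{e_a}e_b)u$, and $\abs{\nabla\psi}_\s\le c(\e+\max_a\abs{\nabla e_a}_\s)$ by \eqref{psi}. Since $F$ and $\Theta$ are both $1+O(\e^2)$, we obtain \eqref{shape}.
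\end{proof}

Differentiating \eqref{wt} repeatedly, we also see that all mixed derivatives of $w$ with respect to $t$ and $x$ are bounded.

\begin{proof}[Proof of Corollary~\ref{C:iso}]
A partition of unity $\sum\chi_j^2=1$ and the Gram-Schmidt process give fields $\hat e_a$, smooth up to $x^0=0$, with $\hat\s^{ij}=\sum\hat e_a^i\hat e_a^j$. Put
\[
\tau=-nf(x^0),\qquad\rho=\frac{dx^0}{d\tau}=\frac1{n\abs{f'}}.
\]
The metric then has the form \eqref{metric} with
\begin{equation}\label{isodata}
e^\psi=\rho e^{f+\hat\psi},\qquad e_a=\rho\hat e_a,\qquad\Theta=1-\rho\,\partial_0\log\big(e^{n\hat\psi}\sqrt{\det\hat\s}\big).
\end{equation}
The $\tau$-derivative of each ratio $f^{(k)}/(f')^k$ is a polynomial in such ratios. Hence \eqref{f} implies $\abs{\partial_\tau^l\rho}\le c_l\rho$. Moreover, $\int\rho\,d\tau=T<\infty$, and consequently $\rho\to0$. Since $\abs{\nabla^ke_a}_\s=\rho^k\abs{\nabla^k\hat e_a}_{\hat\s}$, and similarly for the $\tau$-derivatives, $N$ is silent, with $\e^2\le c\rho$.

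Now $nf(\hat u)+t=-w$, and
\[
e^{\frac2nt}g_{ij}=e^{-\frac2nw}e^{2\hat\psi}(\hat\s_{ij}-\rho^2w_iw_j).
\]
This converges smoothly to $e^{-\frac2nw_\infty}(e^{2\hat\psi}\hat\s)_{|x^0=0}$. The last claim follows from \eqref{shape}, because the trace free part of $\bar H^{-1}\bar h^j_i$ is $O(\rho)$.
\end{proof}

\begin{rem}\label{R:ARW}
Let $N$ be an ARW space. By \eqref{mass}, $\rho e^{\ga\tau}$ has a positive limit and $x^0e^{\ga\tau}\to-(\tg\sqrt{m_0})^{-1}$. Both functions have bounded $\tau$-derivatives of all orders. Hence
\[
\hat ue^{\ga t}\to\tilde u=-(\tg\sqrt{m_0})^{-1}e^{-\ga w_\infty},\qquad e^{\frac2nt}g_{ij}\to(\tg^2m_0)^{1/\tg}(-\tilde u)^{2/\tg}\hat\s_{ij}(0)
\]
in $C^\infty(\so)$. (The factor $\tg^2$ agrees with \cite{K1}; in \cite{G2} it is printed as $\tg$.) Here $\Theta-1$ and the trace free part of $\bar H^{-1}\bar h^j_i$ are $O(\rho^2)$. So \eqref{shape} gives
\[
H^{-1}\abs{h^j_i-\tfrac1nH\delta^j_i}\le ce^{-2\ga t}.
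\]
Multiplying by $H\le ce^{(\frac1n+\ga)t}$ we obtain the last estimate of \cite[Theorem 0.3]{G2}.
\end{rem}

\section{Transition from big crunch to big bang}

Assume the hypotheses of Corollary~\ref{C:iso} and \eqref{mass}, and suppose that $\hat\psi$ and $\hat\s$ extend to smooth even functions of $x^0$. Every ARW space has these properties. As in \cite[Section 8]{G2}, let $s=-\ga^{-1}e^{-\ga t}$. For $s<0$ define the transition flow by $y(s,\xi)=x(t,\xi)$, in the coordinates $(x^0,x^i)$. For $s>0$ put
\[
y^0(s,\xi)=-y^0(-s,\xi),\qquad y^i(s,\xi)=y^i(-s,\xi).
\]
By Theorem~\ref{T:main}, $y$ extends continuously to $s=0$.

\begin{thm}\label{T:trans}
Let $1\le k\le\infty$, and let $M_0$ be any initial hypersurface satisfying \eqref{energy}. Then $y$ is of class $C^k$ if and only if the odd extension of $e^{\tg f}$ is of class $C^k$. In that case $y$ is a $C^k$-diffeomorphism near $\{s=0\}$.
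\end{thm}

\begin{proof}
For $\varkappa\ge0$ let $\cO^\varkappa$ be the space of smooth functions of $(s,x)$, $s<0$, all of whose derivatives $(s\partial_s)^l\partial_x^\alpha$ are $O(\abs s^\varkappa)$. Let $\cP^\varkappa$ consist of the sums of an element of $\cO^\varkappa$ and a polynomial in $s^2$ with smooth coefficients. The following facts are immediate from Taylor's formula.
\begin{itemize}
\item $\cP^\varkappa$ is an algebra. It is invariant under $\partial_x$, $s\partial_s$, and composition with functions smooth near the closure of the range.
\item If $s\partial_s\zeta\in s^2\cP^\varkappa$, then $\zeta\in\cP^{\varkappa+2}$.
\item For $j<\varkappa$, the even extension of $\zeta\in\cP^\varkappa$ is of class $C^j$, and the odd extension of $s\zeta$ is of class $C^{j+1}$.
\end{itemize}

Introduce the time function $\hat s=-\ga^{-1}e^{-\ga\tau}=-\ga^{-1}e^{\tg f}$ and write $x^0=\chi(\hat s)$, where $\chi$ is extended as an odd function. By \eqref{mass}, $\chi\in C^1$ and $\chi'(0)>0$. The odd extension of $e^{\tg f}$ is $-\ga\chi^{-1}$, so it has the same regularity as $\chi$. Along the flow $\hat s=se^{-\ga w}$. We claim:

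\smallskip\noindent
$(*)$ \emph{If $\chi\in C^k$, $1\le k<\infty$, then $(y^i)$ is of class $C^k$, and the odd extension of $\hat s(s,\xi)=se^{-\ga w}$ is of class $C^{k+1}$.}
\smallskip

Since $\rho=-\ga\hat s\chi'(\hat s)$ and $\abs{\partial_\tau^l\rho}\le c_l\rho$, we have $\chi'\in\cO^0$ as a function of $\hat s$. Moreover, $\chi'$ differs from an even polynomial by $O(\abs{\hat s}^{k-1})$. Interpolation on intervals of unit length in $\tau$ shows that
\[
\chi'\in\cP^\varkappa,\qquad\varkappa=\max(k-\tfrac32,0).
\]
Hence $\rho$ and $x^0$ belong to $\hat s\cP^\varkappa$. The fields $\hat e_a$ are even in $x^0$. So \eqref{isodata} shows that $e_a$, $\dot e_a$, $d_a$ belong to $\hat s\cP^\varkappa$, and that $\Theta-1$ and $B$ belong to $\hat s^2\cP^\varkappa$.

By Section~\ref{S:conv}, $w\in\cP^0$. Suppose that $w\in\cP^{\varkappa'}$ with $\varkappa'\le\varkappa$. Substituting $\hat s=se^{-\ga w}$ in \eqref{wt} we find
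\[
-\ga s\partial_sw=w_t\in s^2\cP^{\varkappa'},
\]
and hence $w\in\cP^{\varkappa'+2}$. After finitely many steps we arrive at $w\in\cP^{\varkappa+2}$. It follows that $E^{-1}p_ae_a^i\in s^2\cP^\varkappa$. The same iteration, applied in local charts to the equation $-\ga s\partial_sy^i=E^{-1}p_ae_a^i$, gives $y^i\in\cP^{\varkappa+2}$. Since $\varkappa+2>k$, this proves $(*)$.

Now $y^0=\chi(\hat s(s,\xi))$, and $\partial_s\hat s=e^{-\ga w_\infty}>0$ at $s=0$. If $\chi\in C^k$, then $y\in C^k$ by $(*)$. Conversely, let $y\in C^k$, and suppose that $\chi\in C^j$ for some $1\le j<k$. For fixed $\xi$, the function $s\mapsto\hat s(s,\xi)$ is a local $C^{j+1}$-diffeomorphism by $(*)$. Thus $\chi=y^0\circ\hat s^{-1}\in C^{j+1}$, and by induction $\chi\in C^k$.

Finally, at $s=0$ we have $y^0=0$ and $\partial_sy^0>0$, and $\xi\mapsto(y^i)$ is a diffeomorphism. This gives the last assertion.
\end{proof}

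\begin{rem}
The function $\varphi=e^{\tg f}$ satisfies $\varphi''=\tg Q\varphi$. In an ARW space $Q$ converges, and $x^0Q'\to0$ by interpolation. So the odd extension of $\varphi$ is of class $C^3$, and we recover \cite[Theorem 8.1]{G2}. The transition is smooth if and only if $Q$ extends to a smooth even function. For the solutions of the Einstein equations in \cite[Section 9]{G2}, it is shown there that $Q$ converges and that all its derivatives tend to zero. In these spaces the transition is therefore of class $C^\infty$ for every initial hypersurface.
\end{rem}

\section{A counter example}

We prove Theorem~\ref{T:counter}. The diffusion will act mainly in one direction, and this direction turns slowly forever. A similar mechanism underlies the known examples of divergent products of orthogonal projections, cf.\ \cite{KM}.

Let $\so=SO(3)$ with normalized Haar measure $dx$. For $\omega\in\mathbb R^3$ let $Y_\omega$ be the corresponding left invariant field, so that $[Y_\omega,Y_{\omega'}]=Y_{\omega\times\omega'}$. For large $\tau$ set
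\begin{gather*}
\alpha=\frac1\tau,\qquad\delta=\frac1{\tau\log^2\tau},\qquad\theta=\log\log\tau,\\
\omega_1=(\cos\theta,\sin\theta,0),\qquad\omega_2=(-\sin\theta,\cos\theta,0),\qquad\omega_3=(0,0,1),\\
e_1=\sqrt\alpha\,Y_{\omega_1},\qquad e_2=\sqrt\delta\,Y_{\omega_2},\qquad e_3=\sqrt\delta\,Y_{\omega_3},\qquad\psi=-\tfrac\tau3+\tfrac16\log(\alpha\delta^2).
\end{gather*}
Then $\mu$ is a constant multiple of $e^{-\tau}dx$, so that $\Theta\equiv1$.

\begin{lem}
For large $\tau_0$ the spacetime $(\tau_0,\infty)\times\so$ is regular and satisfies the timelike convergence condition.
\end{lem}

\begin{proof}
The structure coefficients of the frame are $\pm\sqrt\alpha$ and $\pm\delta\alpha^{-1/2}$, hence $O(\tau^{-1/2})$. Since $\dot\theta\sqrt{\alpha/\delta}=\tau^{-1}$, we have $\dot e_a=k_{ab}e_b$ with $\partial_\tau^lk_{ab}=O(\tau^{-1-l})$. This proves regularity.

Let $K=\frac12\s^{-1}\dot\s$. Then $K=O(\tau^{-1})$, $\tr K\ge\frac3{2\tau}$ and $3\dot\psi=-1-\tr K$. The curvature of $-d\tau^2+\s$ is $O(\tau^{-1})$ in the frame $(\partial_\tau,e_a)$, and its Ricci component in the direction $\partial_\tau$ is $-\tr\dot K-\abs K^2$. The formula for a conformal change gives
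\begin{gather*}
\bar R_{00}=\tfrac13\tr K+\tfrac13(\tr K)^2-\abs K^2\ge\tfrac1{2\tau}-O(\tau^{-2}),\\
\bar R_{0a}=O(\tau^{-1}),\qquad\bar R_{ab}=\tfrac29\delta_{ab}+O(\tau^{-1}).
\end{gather*}
This matrix is positive definite for large $\tau$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
Fix a unit vector $\xi_0$ and define $\pi\colon SO(3)\to S^2$ by $\pi(x)=x^{-1}\xi_0$. Then $Y_\omega\pi=-\omega\times\pi$, and hence $e_ae_a\pi=-S\pi$, where $S$ has the eigenvalues $2\delta$, $\alpha+\delta$, $\alpha+\delta$ on $\omega_1,\omega_2,\omega_3$.

Start the flow at a large time $t_0$ with
\[
e^{-w}=1+\tfrac12\langle\pi,\omega_1(t_0)\rangle.
\]
Initially $\tv$ and $F$ are $1+O(t_0^{-1})$. By Remark~\ref{R:unif}, all constants below are independent of $t_0$.

Choose for the $X_I$ a basis of right invariant fields. They commute with the $e_a$, and $B=0$, so $R_I=0$. The maximum principle for \eqref{zbar} bounds $z$, and Lemma~\ref{L:schauder} gives
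\[
\abs p\le ct^{-1/2}\quad(t\ge t_0),\qquad\abs{F-1}\le ct^{-1/2}\quad(t\ge t_0+2).
\]

Consider the moment
\[
J(t)=\int_{\so}\pi\,ve^{-w}dx\in\mathbb R^3,
\]
which is a constant multiple of $e^t\int_{M(t)}\pi$. The area element of the leaves decays like $e^{-t}$ along the flow, and $\dot x^i=E^{-1}p_ae_a^i$. Hence
\[
\frac{dJ}{dt}=\int_{\so}F^{-1}\s^{ij}(u,x)\,w_i\pi_j\,e^{-w}dx.
\]
In the fixed metric $\s^{ij}=O(t^{-1})$ and $\dot\s^{ij}=O(t^{-2})$. For $t\ge t_0+2$ we may therefore replace $F$ by $1$ and $\s^{ij}(u,x)$ by $\s^{ij}(t,x)$, with an error $O(t^{-3/2})$. Integrating by parts we obtain
\[
\frac{dJ}{dt}=-S(t)J+O(t^{-3/2}),\qquad J(t_0+2)=\tfrac16\omega_1+O(t_0^{-1}).
\]

In the variable $\ell=\log t$, the components $J_i=\langle J,\omega_i(t)\rangle$ satisfy
\begin{align*}
J_1'&=-2\ell^{-2}J_1+\ell^{-1}J_2+O(e^{-\ell/2}),\\
J_2'&=-(1+\ell^{-2})J_2-\ell^{-1}J_1+O(e^{-\ell/2}).
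\end{align*}
Since $J$ is bounded, the second equation gives $\abs{J_2}\le c\ell^{-1}$, and then the first gives $\abs{J_1'}\le c\ell^{-2}$. Thus $J_2\to0$, while $J_1$ converges to $\frac16+O(1/\log t_0)$, which is positive for large $t_0$. As $\theta\to\infty$, the vector $J(t)$ has no limit. But $w$ is bounded and $v\to1$, so convergence of $w$ in $L^1(\so)$ would imply convergence of $J$.
\end{proof}

The slices of this spacetime are themselves the leaves of an IMCF. So the example exhibits two flows whose time parameters differ by a bounded function which has no limit at the singularity.

\section{Silent spaces and the Einstein equations}\label{S:Einstein}

In both of the following examples the time orientation is chosen such that the singularity lies in the future.

Consider first a Bianchi IX vacuum solution, $\so=S^3$, and let $\tau$ be the negative logarithm of the volume of the homogeneous slices. Then $\Theta\equiv1$ and $\psi=\psi(\tau)$. The solution is described by the Wainwright-Hsu variables $(\Sigma_\pm,N_1,N_2,N_3)$, which solve a polynomial system of ordinary differential equations, cf.\ \cite[Section 2]{Br}. With $(i,j,k)$ a cyclic permutation and $Y_i$ a standard left invariant frame, we have, up to constant factors,
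\[
e_i=\sqrt{N_jN_k}\,Y_i,\qquad[e_j,e_k]=N_ie_i.
\]
Outside the Taub family every solution converges to the Mixmaster attractor \cite{R1}, and Brehm has shown that moreover
\begin{equation}\label{brehm}
\int^\infty N_jN_k\,d\tau<\infty,
\end{equation}
see \cite[Theorems 2 and 3]{Br} and the introduction of that paper.

\begin{prop}
Every Bianchi IX vacuum solution outside the Taub family is silent.
\end{prop}

\begin{proof}
The products $N_jN_k$ tend to zero, so the constraint equation bounds all variables, and the differential equations bound all their derivatives. Since $\partial_\tau^le_i$ is the product of $e_i$ and a polynomial in the variables, \eqref{R1} holds, and \eqref{S} reduces to \eqref{brehm}.
\end{proof}

Here the optimal exponent matters: in \cite{Br} the integrability of $\sqrt{N_jN_k}$ is obtained only for almost every solution.

Next, let $-\mathsf n^2d\mathsf t^2+\mathsf g(\mathsf t)$, $0<\mathsf t\le\mathsf t_0$, solve the Einstein-scalar field equations $\bar R_{\alpha\beta}=\phi_\alpha\phi_\beta$, with slices of constant mean curvature $\mathsf t^{-1}$. Let $(E_0,E_a)$ be an adapted, Fermi-Walker propagated orthonormal frame. Denote the structure coefficients of $(E_a)$ by $c_{abc}$ and the components of the second fundamental form by $k_{ab}$. Suppose that for some $\delta>0$ and all $k$
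\begin{equation}\label{kasner}
\begin{aligned}
\norm{(\mathsf tE_a,\ \mathsf tc_{abc},\ \mathsf tE_a\phi,\ \mathsf n-1)}_{C^k(\so)}&\le c_k\mathsf t^\delta,\\
\norm{(\mathsf tk_{ab},\ \mathsf tE_0\phi)}_{C^k(\so)}&\le c_k.
\end{aligned}
\end{equation}
Estimates of this form are the outcome of the theory of stable big bang formation without symmetries \cite{FRS,OPR}; see \cite{FGR} for derivatives of arbitrary order. We take them as a hypothesis.

\begin{prop}
A solution satisfying \eqref{kasner} is silent, and $\e$ decays exponentially.
\end{prop}

\begin{proof}
Put $\tau=-\log\mathsf t$, so that $e^\psi=\mathsf t\mathsf n$, $e_a=\mathsf t\mathsf nE_a$ and $\Theta=\mathsf n$. We first show that \eqref{kasner} holds for all $\tau$-derivatives as well, using the equations as listed in \cite{FGR}.

The evolution equations express the $\tau$-derivative of each quantity in \eqref{kasner}, except $\mathsf n$, as a polynomial in these quantities and their spatial derivatives. In the equations for the decaying quantities every term contains a decaying factor. The lapse equation has the form
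\[
\Big(1-\sum_a(\mathsf tE_a)^2+Y+\zeta\Big)(\mathsf n-1)=-\zeta,
\]
where the vector field $Y$ and the function $\zeta$ are polynomials, without constant term, in $\mathsf tE_a$, $\mathsf tc_{abc}$, $\mathsf tE_a\phi$ and their spatial derivatives. For small $\mathsf t$ the operator on the left has a uniformly bounded inverse on each $H^k(\so)$. Indeed, after differentiating $k$ times and integrating by parts, the commutators carry a factor $\mathsf t^\delta$ and are absorbed as in \eqref{comm}. Differentiating the evolution equations and the lapse equation alternately proves the claim by induction.

Conditions \eqref{R2} and \eqref{S} are now evident. Moreover, $\dot e_a$ and $[e_a,e_b]$ are combinations of the $e_c$ whose coefficients are bounded with all derivatives, and this implies \eqref{R1}.
\end{proof}

The timelike convergence condition holds in both examples. Theorem~\ref{T:main} therefore applies to every spacelike graph of positive mean curvature in these future ends.

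\end{document}
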